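\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of Chu's theorem on singular sets]{A Short Proof of Chu's Theorem on Singular Sets of Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
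Chu recently proved that every nonempty compact nowhere dense subset of the unit ball of $\R^5$ is, up to a countable set, the singular set of a $C^{1,1}$ viscosity solution of a uniformly elliptic equation $F(D^2u)=0$. The main difficulty is an inequality for differences of Hessians built from Cartan's cubic, which was obtained from the explicit spectrum of these matrices and a case analysis.

We give a short, self-contained proof of the full theorem, with ellipticity constants $1$ and $49$. The inequality is read off from three quantities: the trace of the Hessian, its middle eigenvalue, and its contraction with the cubic. No other eigenvalue of the Hessian is computed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sym(n)$ for the real symmetric $n\times n$ matrices and $B_1$ for the open unit ball of $\R^n$. An operator $F:\Sym(n)\to\R$ is \emph{uniformly elliptic}, with constants $0<\lambda\le\Lambda$, if
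\begin{equation}\label{eq:UE}
 \lambda\tr N\le F(M+N)-F(M)\le\Lambda\tr N
 \quad\text{whenever }M,N\in\Sym(n)\text{ and }N\ge0.
\end{equation}
We consider continuous viscosity solutions, in the sense of \cite{CC}, of
\begin{equation}\label{eq:PDE}
 F(D^2u)=0\quad\text{in }B_1.
\end{equation}
The \emph{singular set} $\Sing(u)$ is the complement in $B_1$ of the largest open set on which $u$ is $C^2$.

The singular set is empty if $n=2$, by Nirenberg \cite{Nirenberg}, and if $F$ is convex or concave, by Evans \cite{Evans} and Krylov \cite{Krylov}. Nadirashvili--Vl\u{a}du\c{t} \cite{NV} found the first solution that is not $C^2$, in dimension twelve. Nadirashvili--Tkachev--Vl\u{a}du\c{t} \cite{NTV} reached dimension five with the function
$$
 w(x):=P(x)/\abs{x},\qquad w(0):=0,
$$
where, for $x=(x_1,x_2,z_1,z_2,z_3)\in\R^5$,
\begin{equation}\label{eq:P}
 P(x):=x_1^3+\frac{3x_1}{2}\bigl(z_1^2+z_2^2-2z_3^2-2x_2^2\bigr)
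 +\frac{3\sqrt3}{2}\bigl(x_2z_1^2-x_2z_2^2+2z_1z_2z_3\bigr)
\end{equation}
is Cartan's isoparametric cubic \cite{Cartan}. Very recently, Kim \cite{Kim} gave examples in dimension four. All of these solutions are singular at a single point.

\begin{question}
Which sets can occur as $\Sing(u)$?
\end{question}

When $F$ is $C^1$ with uniformly continuous derivative, Armstrong--Silvestre--Smart \cite{ASS} showed that $\Sing(u)$ has Hausdorff dimension at most $n-\varepsilon$, where $\varepsilon=\varepsilon(n,\lambda,\Lambda)>0$. Chu \cite{Chu1} showed that no such bound follows from \eqref{eq:UE} alone.

\subsection{Prescribed singular sets}
Our purpose is to give a simpler proof of Chu's theorem, which we state with the constants that our argument produces.

\begin{theorem}[{\cite[Theorem 1.4]{Chu1}}]\label{thm:main}
Suppose that $K\subset B_1\subset\R^5$ is nonempty, compact and nowhere dense. One can find a countable set $A\subset B_1\setminus K$, an operator $F:\Sym(5)\to\R$ and a viscosity solution $u\in C^{1,1}(B_1)$ of \eqref{eq:PDE} with $\Sing(u)=K\cup A$ and with the following properties.
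\begin{enumerate}[label=\textup{(\roman*)}]
\item A point of $\R^5$ is an accumulation point of $A$ if and only if it lies in $K$. The points of $A$ are isolated in $\Sing(u)$.
\item Outside $\Sing(u)$ the solution is smooth, and at each point of $A$ it fails to be twice differentiable. If $x\in K$, then $u$ is twice differentiable at $x$, $D^2u(x)=D^2P(x)$, and
$$
 \bigl|u(x+h)-P(x)-DP(x)\cdot h-\tfrac12h^TD^2P(x)h\bigr|\le2\abs{h}^3
 \quad\text{whenever }x+h\in B_1.
$$
\item Whatever $K$ is, $F$ satisfies \eqref{eq:UE} with $\lambda=1$ and $\Lambda=49$.
\end{enumerate}
\end{theorem}

In particular, $\Sing(u)$ can have any Hausdorff dimension in $[0,5]$, and it can have positive Lebesgue measure. The paper \cite{Chu1} also contains an independent dimension estimate for the set where a solution has no pointwise $C^{2,\alpha}$ expansion. We do not discuss that result here.

\subsection{The proof and earlier work}
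We keep the construction of \cite{Chu1}: the solution is $P$ plus infinitely many small truncated copies of $w$. Near the center of one copy, the Hessian of $u$ is, up to an added constant matrix and a positive factor, an \emph{augmented Hessian}
$$
 H(e,s):=D^2w(e)+(s-1)D^2P(e),\qquad e\in\Sph^4,\quad s\ge1.
$$
Everything depends on showing that differences of these matrices are indefinite in a uniform way.

For $s=1$, this was done in \cite{NTV}: as $P(e)$ increases, the trace of $H(e,1)$ decreases while its middle eigenvalue increases. Other proofs for $s=1$, valid for many more cubics, are in \cite{Chu2,Chu3}. When $s$ varies, the middle eigenvalue varies with it, and the argument of \cite{NTV} is no longer enough. In \cite[Section 2]{Chu1} this is overcome by finding all five eigenvalues of $H(e,s)$, estimating both partial derivatives of a sum of two radicals formed from them, and treating several sign cases.

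The new ingredient here is the linear map
$$
 T:\Sym(5)\to\R^5,\qquad T(M)_k:=\frac16\sum_{i,j}\partial_{ijk}P\,M_{ij}.
$$
It satisfies $\abs{T(N)}\le\tr N$ for $N\ge0$, and $\abs{T(H(e,s))}$ is nearly an affine function of $s$. Hence, if $H(e,s)-H(f,t)$ is almost semidefinite, then $s$ is close to $t$. They are in fact so close that the middle eigenvalue argument of \cite{NTV} applies again.

The other ideas are borrowed. The comparison of Hessians in two cases and the formula for $F$ come from \cite{Chu1}. We state the hypothesis behind that formula in terms of the trace, as in \cite{Chu2,Chu3}, and the principle of recovering $F$ from a set of Hessians goes back to \cite{NV}. We shorten this part too, by choosing the supports one at a time with summable radii and by including the Hessians at points of $K$ in the definition of $F$. No limiting argument on $K$ and no removability theorem for countable sets is then required.

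Section \ref{sec:cartan} proves the inequality for augmented Hessians, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Appendix \ref{app} proves the classical normal form that we use, so that no result from the papers above is assumed. We write $B(x,r)$ for open balls, $\lambda_1(M)\ge\dots\ge\lambda_5(M)$ for the eigenvalues of $M\in\Sym(5)$, and $\norm{M}$ for its operator norm.

\section{The Cartan cubic and three invariants of its augmented Hessians}\label{sec:cartan}

For $M\in\Sym(5)$, put
$$
 G(M):=\tr M+48\lambda_1(M).
$$

\begin{proposition}\label{prop:key}
If $e,f\in\Sph^4$ and $s,t\ge1$, then $G\bigl(H(e,s)-H(f,t)\bigr)\ge0$.
\end{proposition}

We use the symmetries of $P$ through the next lemma, which is proved in Appendix \ref{app}. Let $e_\theta:=(\cos\theta,\sin\theta,0,0,0)$.

\begin{lemma}\label{lem:normal}
Every $e\in\Sph^4$ can be written as $e=Oe_\theta$, where $0\le\theta\le\pi/3$, $O\in O(5)$ and $P\circ O=P$.
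\end{lemma}

Let $L(x):=\frac16D^2P(x)$. This matrix is linear in $x$, and $L(x)y\cdot y'$ is symmetric in $x,y,y'$. For $e\in\Sph^4$ put $e^*:=L(e)e=\frac13DP(e)$, so that $e\cdot e^*=P(e)$. From \eqref{eq:P} we read off $P(e_\theta)=\cos3\theta$ and
\begin{equation}\label{eq:L}
 L(e_\theta)=\diag\left(
 \begin{pmatrix}\cos\theta&-\sin\theta\\-\sin\theta&-\cos\theta\end{pmatrix},\
 \cos\Bigl(\theta-\frac\pi3\Bigr),\ \cos\Bigl(\theta+\frac\pi3\Bigr),\ -\cos\theta\right).
\end{equation}
The first block is a reflection of the $(x_1,x_2)$-plane, which contains $e_\theta$. The three remaining entries have sum $0$, and their squares have sum $3/2$. Since $L(Ox)=OL(x)O^T$ when $P\circ O=P$, Lemma \ref{lem:normal} gives
\begin{gather}
 \abs{P(e)}\le1,\qquad \abs{e^*}=1,\qquad L(e)e^*=e,\label{eq:estar}\\
 \tr L(x)=0,\qquad \lambda_1(L(x))=\abs{x},\qquad \tr\bigl(L(x)L(y)\bigr)=\tfrac72\,x\cdot y\label{eq:Lfacts}
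\end{gather}
for all $e\in\Sph^4$ and $x,y\in\R^5$. The last identity follows from the case $x=y$ by polarization.

The map $T$ of the introduction is characterized by $T(M)\cdot y=\tr(L(y)M)$. As $L(y)$ is traceless and $L(y)\le\abs{y}I$, we have
\begin{equation}\label{eq:T}
 T(I)=0\qquad\text{and}\qquad\abs{T(N)}\le\tr N\quad\text{for }N\ge0.
\end{equation}

\begin{lemma}\label{lem:three}
Let $e\in\Sph^4$ and $s\ge1$, and let $c$ be the unique number in $[-\frac12,\frac12]$ with $3c-4c^3=P(e)$. Then $H=H(e,s)$ satisfies
$$
 \tr H=-8P(e),\qquad T(H)=(21s-6)e+3P(e)e^*,\qquad\lambda_3(H)=6sc-P(e).
$$
\end{lemma}

\begin{proof}
The product rule applied to $w=P\cdot\abs{x}^{-1}$ gives
\begin{equation}\label{eq:H}
 H=6sL(e)-3(e\otimes e^*+e^*\otimes e)+3P(e)\,e\otimes e-P(e)I.
\end{equation}
Its trace is $(-6+3-5)P(e)$. By symmetry, $T(x\otimes y+y\otimes x)=2L(x)y$. Together with \eqref{eq:estar} and \eqref{eq:Lfacts}, this shows that $T$ sends $L(e)$, $e\otimes e^*+e^*\otimes e$ and $e\otimes e$ to $\frac72e$, $2e$ and $e^*$. The formula for $T(H)$ follows.

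To find $\lambda_3(H)$, we may assume by Lemma \ref{lem:normal} that $e=e_\theta$ with $0\le\theta\le\pi/3$. Then $c=\cos(\theta+\pi/3)$, by the triple angle formula. Both $e$ and $e^*$ lie in the $(x_1,x_2)$-plane, so $H+P(e)I$ has the block structure of \eqref{eq:L}. Its last three diagonal entries are
$$
 6s\cos(\theta-\pi/3)\ \ge\ 6sc\ \ge\ -6s\cos\theta.
$$
In an orthonormal basis of the plane whose first vector is $e$, the $2\times2$ block has diagonal entries $(6s-3)P(e)$ and $-6sP(e)$. Now $P(e)=(3-4c^2)c$, where $3-4c^2\ge2$, and $6s-3\ge3s$. So the first entry is $6sc$ times a number $\ge1$, and the second is $6sc$ times a negative number. Thus $6sc$ lies between these entries, and hence between the two eigenvalues of the block. It is therefore the middle eigenvalue of $H+P(e)I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $M:=H(e,s)-H(f,t)$ and $\delta:=P(e)-P(f)$, so that $\tr M=-8\delta$. If $\delta\le0$, both terms of $G(M)$ are nonnegative. Suppose that $\delta>0$ and, for a contradiction, that $G(M)<0$. Then
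\begin{equation}\label{eq:N}
 N:=\tfrac\delta6I-M\ge0\qquad\text{and}\qquad\tr N\le9\delta.
\end{equation}

We first compare $s$ with $t$. Put $X:=T(H(e,s))$, $Y:=T(H(f,t))$, $\alpha:=21s-6$ and $\beta:=21t-6$. By \eqref{eq:T} and \eqref{eq:N}, $\abs{X-Y}=\abs{T(N)}\le9\delta$. By Lemma \ref{lem:three},
$$
 \abs{X}\le\alpha+3,\qquad\abs{X}^2=\alpha^2+(6\alpha+9)P(e)^2,
$$
and similarly for $Y$. Therefore
$$
 \abs{X}^2-\abs{Y}^2=(\alpha-\beta)\bigl(\alpha+\beta+3P(e)^2+3P(f)^2\bigr)
 +3(\alpha+\beta+3)\bigl(P(e)+P(f)\bigr)\delta.
$$
The left side has absolute value at most $9\delta(\alpha+\beta+6)$, and the last term at most $6\delta(\alpha+\beta+6)$. Since $\alpha+\beta\ge30$, we get
$\abs{\alpha-\beta}(\alpha+\beta)\le15\delta(\alpha+\beta+6)\le18\delta(\alpha+\beta)$, that is,
\begin{equation}\label{eq:st}
 \abs{s-t}\le\tfrac67\delta.
\end{equation}

Next we compare middle eigenvalues. Let $c,d\in[-\frac12,\frac12]$ be the numbers that Lemma \ref{lem:three} attaches to $e,f$, and let $\tau:=\abs{c+d}$. We have $c>d$ because $\delta>0$, and
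$$
 \delta=(c-d)\bigl(3-3\tau^2-(c-d)^2\bigr)\le3(c-d)(1-\tau^2).
$$
Multiplying by $1+\tau^2$ gives $3(c-d)\ge(1+\tau^2)\delta$. By \eqref{eq:N}, $H(e,s)\le H(f,t)+\frac\delta6I$, and $\lambda_3$ is monotone in the matrix order. Using $s+t\ge2$ and \eqref{eq:st}, we obtain
\begin{align*}
 \tfrac16\delta\ \ge\ \lambda_3(H(e,s))-\lambda_3(H(f,t))
 &=3(s+t)(c-d)+3(s-t)(c+d)-\delta\\
 &\ge\bigl(2(1+\tau^2)-\tfrac{18}7\tau-1\bigr)\delta\\
 &=\bigl(2(\tau-\tfrac9{14})^2+\tfrac{17}{98}\bigr)\delta.
\end{align*}
This is impossible, since $\frac{17}{98}>\frac16$.
\end{proof}

\begin{remark}
Proposition \ref{prop:key} contains \cite[Proposition 2.1]{Chu1}, apart from the value of the constant. Indeed, with $M$ as above and $\gamma:=\lambda_1(M)$, it forces $\gamma\ge0$ and bounds the Frobenius norm of $M$ by $\tr(\gamma I-M)+\sqrt5\,\gamma\le(53+\sqrt5)\gamma$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

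We construct $A$, $u$ and $F$ in this order, and then check the equation.

\medskip
\noindent\textbf{Step 1. The set $A$.}
Let $(\xi_j)_{j\ge1}$ run through a countable dense subset of $K$, taking each value infinitely often. Choose inductively pairwise disjoint closed balls
$$
 \overline{B(a_j,2r_j)}\subset\bigl(B_1\cap B(\xi_j,2^{-j})\bigr)\setminus K,\qquad r_j>0.
$$
This is possible because the earlier balls miss a neighborhood of $\xi_j$, and $K$ is closed with empty interior. Note that $r_j\le2^{-j}$.

Let $A:=\{a_j\mid j\ge1\}$. The $a_j$ are distinct and $\abs{a_j-\xi_j}\to0$, so the accumulation points of $A$ form exactly the set $K$. In particular $K\cup A$ is closed. Its only point in $B(a_j,2r_j)$ is $a_j$. Thus (i) will follow once we know that $\Sing(u)=K\cup A$.

\medskip
\noindent\textbf{Step 2. The function $u$.}
Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B(0,1/2)$, and let $V:=\chi w$. Since $w$ is $2$-homogeneous and smooth away from $0$, we have $V\in C^{1,1}(\R^5)$. Choose $C_0$ that bounds $\abs{V}$, $\abs{DV}$ and $\operatorname{Lip}(DV)$, and such that
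$$
 \norm{D^2V(x)-D^2V(y)}\le C_0\abs{x-y}\quad\text{if $x,y\ne0$ are not both in $B(0,1/2)$}.
$$
For $\abs{x-y}\ge1/4$, such a bound holds because $D^2V$ is bounded. For $\abs{x-y}<1/4$, the segment $[x,y]$ lies in $\{\abs{\,\cdot\,}\ge1/4\}$, where $D^3V$ is bounded. Define
$$
 V_j(x):=\frac{r_j^3}{2C_0}\,V\Bigl(\frac{x-a_j}{r_j}\Bigr),\qquad
 W:=\sum_{j\ge1}V_j,\qquad u:=P+W.
$$
The function $V_j$ is supported in $B(a_j,r_j)$. Put $U_j:=B(a_j,r_j/2)$ and $\varepsilon_j:=r_j/(2C_0)$. By scaling,
\begin{gather}
 \abs{V_j}\le r_j^3,\qquad\abs{DV_j}\le r_j^2,\qquad\operatorname{Lip}(DV_j)\le r_j,\label{eq:size}\\
 \norm{D^2V_j(x)-D^2V_j(y)}\le\tfrac12\abs{x-y}\quad\text{if $x,y\ne a_j$ are not both in $U_j$},\label{eq:lip}\\
 u(x)=P(x)+\varepsilon_jw(x-a_j)\quad\text{for }x\in U_j.\label{eq:core}
\end{gather}

By \eqref{eq:size}, the series for $W$ converges in $C^{1,1}(\R^5)$, so $u\in C^{1,1}(B_1)$. The series is locally finite off $K$, because the support of $V_j$ lies within $2^{-j}$ of $K$. Hence $u$ is smooth off $K\cup A$. If $u$ were twice differentiable at $a_j$, then \eqref{eq:core} and homogeneity would make $w$ a quadratic form, whereas $w$ is odd and nonzero. So $A\subset\Sing(u)$. Since $\Sing(u)$ is closed in $B_1$, we conclude that $\Sing(u)=K\cup A$.

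Let $x\in K$. Every $y\in B(a_j,r_j)$ satisfies $\abs{y-x}\ge r_j$, and the supports are disjoint. So \eqref{eq:size} gives
$$
 \abs{W(y)}\le\abs{y-x}^3\quad\text{and}\quad\abs{DW(y)}\le\abs{y-x}^2\qquad\text{for all }y.
$$
The second bound shows that $D^2W(x)$ exists and vanishes. The first gives the expansion in (ii), since the second order Taylor remainder of $P$ is $P(h)$, and $\abs{P(h)}\le\abs{h}^3$. This proves (i) and (ii). We have also shown that $u$ is twice differentiable at every $x\in B_1\setminus A$, with
\begin{equation}\label{eq:hess}
 D^2u(x)=6L(x)+\sum_{j\ge1}D^2V_j(x),
\end{equation}
where at most one term of the sum is nonzero.

\medskip
\noindent\textbf{Step 3. The operator $F$.}
We claim that
\begin{equation}\label{eq:pairs}
 G\bigl(D^2u(x)-D^2u(y)\bigr)\ge0\quad\text{for all }x,y\in B_1\setminus A.
\end{equation}

Suppose first that $x$ and $y$ lie in the same $U_j$. For $e\in\Sph^4$ and $0<\rho<r_j/2$, \eqref{eq:core} gives
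\begin{equation}\label{eq:corehess}
 D^2u(a_j+\rho e)=D^2P(a_j)+\varepsilon_jH(e,1+\rho/\varepsilon_j).
\end{equation}
As $G$ is positively homogeneous, \eqref{eq:pairs} follows from Proposition \ref{prop:key}.

Otherwise \eqref{eq:lip} applies for every $j$, and its left side is nonzero for at most two indices. By \eqref{eq:hess},
$$
 D^2u(x)-D^2u(y)=6L(x-y)+E,\qquad\norm{E}\le\abs{x-y}.
$$
By \eqref{eq:Lfacts}, this matrix has trace at least $-5\abs{x-y}$ and largest eigenvalue at least $5\abs{x-y}$. So \eqref{eq:pairs} holds in this case as well.

Now define
$$
 F(M):=\inf_{y\in B_1\setminus A}G\bigl(M-D^2u(y)\bigr),\qquad M\in\Sym(5).
$$
The infimum is finite because $D^2u$ is bounded. For $N\ge0$ we have $0\le\lambda_1(M+N)-\lambda_1(M)\le\tr N$, so $G$ satisfies \eqref{eq:UE} with $\lambda=1$ and $\Lambda=49$. These inequalities pass to the infimum, which proves (iii). In particular, $F$ is continuous and monotone. By \eqref{eq:pairs} and $G(0)=0$,
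\begin{equation}\label{eq:pointwise}
 F(D^2u(x))=0\quad\text{for every }x\in B_1\setminus A.
\end{equation}

\medskip
\noindent\textbf{Step 4. The equation in the viscosity sense.}
Let $\phi\in C^2$ touch $u$ from above at $x_0\in B_1$. We must show that $F(D^2\phi(x_0))\ge0$. If $x_0\notin A$, then $D^2\phi(x_0)\ge D^2u(x_0)$, and \eqref{eq:pointwise} applies.

Let $x_0=a_j$, and put $Q:=D^2\phi(a_j)-D^2P(a_j)$. By \eqref{eq:core}, $\phi-P$ touches $\varepsilon_jw(\cdot-a_j)$ from above at $a_j$, where both functions and their gradients vanish. By homogeneity,
$$
 g(h):=\tfrac12h^TQh-\varepsilon_jw(h)\ge0\quad\text{for all }h\in\R^5.
$$
Let $\kappa\ge0$ be the minimum of $g$ on $\Sph^4$, attained at $e$. The $2$-homogeneous function $g(h)-\kappa\abs{h}^2$ is nonnegative on $\R^5$ and vanishes at $e$, so $D^2g(e)\ge2\kappa I\ge0$. With \eqref{eq:corehess}, this says that
$$
 D^2\phi(a_j)\ge D^2P(a_j)+\varepsilon_jD^2w(e)=\lim_{\rho\downarrow0}D^2u(a_j+\rho e).
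$$
By \eqref{eq:pointwise} and continuity, $F$ vanishes at this limit. Hence $F(D^2\phi(a_j))\ge0$.

For test functions touching from below, reverse the inequalities and use the maximum of $g$ on $\Sph^4$. Thus $u$ is a viscosity solution of \eqref{eq:PDE}, and Theorem \ref{thm:main} is proved.\qed

\appendix

\section{Proof of Lemma \ref{lem:normal}}\label{app}

We use the classical matrix model of the Cartan cubic, in the coordinates of \cite[Appendix A]{Chu1}. Let
$$
 J(x):=\frac1{\sqrt2}\begin{pmatrix}
 x_1/\sqrt3+x_2&-z_3&z_2\\
 -z_3&x_1/\sqrt3-x_2&z_1\\
 z_2&z_1&-2x_1/\sqrt3
 \end{pmatrix}.
$$
Then $J$ is a linear isometry from $\R^5$ onto the traceless symmetric $3\times3$ matrices with the Frobenius norm. Expanding the determinant gives $P=-3\sqrt6\det J$. So for each $R\in O(3)$, the rule $J(Ox)=RJ(x)R^T$ defines an $O\in O(5)$ with $P\circ O=P$.

Given $e\in\Sph^4$, write $J(e)=RYR^T$, where $R\in O(3)$ and $Y$ is diagonal with nonincreasing entries. Since $Y$ is traceless and has norm one, there is $\theta\in(-\pi,\pi]$ with
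$$
 Y=J(e_\theta)=\sqrt{2/3}\,\diag\bigl(\cos(\theta-\pi/3),\ \cos(\theta+\pi/3),\ -\cos\theta\bigr).
$$
The order of the entries means that $\sin\theta\ge0$ and $\cos(\theta+\pi/6)\ge0$, that is, $0\le\theta\le\pi/3$. The map $O$ associated with $R$ satisfies $Oe_\theta=e$.\qed

\end{document}
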